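\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,theorem}

\newcommand\comp[1]{\overline{#1}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\FF{\mathbb{F}}
\newcommand\cK{{\mathcal K}}
\newcommand\one{\mathbf{1}}

\theoremstyle{change}
{\theorembodyfont{\slshape}
\newtheorem{theorem}{Theorem.}[section]
\newtheorem{lemma}[theorem]{Lemma.}
\newtheorem{corollary}[theorem]{Corollary.}}

\def\proof{\noindent{\sl Proof. }}
\def\qed{\ifmmode\eqno\Box\else\nobreak\hfill$\Box$\medbreak\fi}

\title{Finding Cliques in a Strongly Regular Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We ask how well the clique number and the chromatic number of a strongly regular graph on $v$ vertices can be
approximated. We show that for every $\epsilon>0$ it is NP-hard to approximate either of them within a factor
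of $v^{1/2-\epsilon}$. For the clique number this holds even when the valency $k$ is less than $v/2$. For such
graphs we also give a quasi-polynomial algorithm that finds a clique within a factor $O(\sqrt{k})$ of the
maximum. So in this range the exponent $1/2$ is best possible, unless NP has quasi-polynomial algorithms.
\end{abstract}

\section{Introduction and Background}

The question in this paper is whether strong regularity makes it any easier to find a large clique or a good
colouring.

A graph on $v$ vertices, neither complete nor edgeless, is \emph{strongly regular} with parameters
$(v,k,\lambda,\mu)$ if it is $k$-regular and two distinct vertices have $\lambda$ or $\mu$ common neighbours
according as they are adjacent or not. Our main result is that on these graphs the clique number $\omega$ and
the chromatic number $\chi$ are NP-hard to approximate within a factor of $v^{1/2-\epsilon}$. The class is
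closed under complementation, so the same holds for the independence number. We also show that $1/2$ is the
right exponent for $\omega(X)$ and $\chi(\comp{X})$ when the density $k/v$ of $X$ is bounded away from~$1$.

Here an algorithm \emph{approximates} a parameter $f$ within a factor $\rho$ if it returns a number between
$f/\rho$ and $f$. Graphs are given by their adjacency matrices. For arbitrary graphs we have the following
theorem of Zuckerman~\cite{Zuc}, which derandomizes results of H{\aa}stad~\cite{Has} and of Feige and
Kilian~\cite{FK}.

\begin{theorem}\label{thm:zuc}
  For every $\delta>0$, it is NP-hard to approximate the clique number of a graph on $n$ vertices within a
  factor of $n^{1-\delta}$. The same is true of the chromatic number.\qed
\end{theorem}

One might hope for much more from strongly regular graphs, since several hard problems become trivial on them.
Such a graph is \emph{primitive} if both it and its complement are connected. Haemers~\cite{Hae} showed that
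only finitely many primitive strongly regular graphs have a given chromatic number, so $t$-colourability is
easy for each fixed $t$. Pyber~\cite{Pyb} showed that all sufficiently large connected strongly regular graphs
are Hamiltonian. Moreover the parameters alone give upper bounds on the clique number, due to
Delsarte~\cite{Del} and sharpened in some cases by Greaves and Soicher~\cite{GS}.

The difficulty in proving hardness is not in placing a given graph inside a strongly regular one. Every graph
$G$ on $n$ vertices is an induced subgraph of a strongly regular graph on $O(n^2)$ vertices; see Vu~\cite{Vu}
and Fon-Der-Flaass~\cite{FDF}. But the host may have large cliques that have nothing to do with $G$. We use a
case of the construction of Wallis~\cite{Wal} and Fon-Der-Flaass~\cite{FDF}, chosen so that a rank argument
accounts for \emph{every} clique of the host. In the other direction, we use the second eigenvalue to reduce to
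small induced subgraphs, and the least eigenvalue to find cliques inside them.

The closest earlier results that we know concern symmetry rather than regularity. Codenotti, Gerace and
Vigna~\cite{CGV} proved that computing $\omega$ and $\chi$ is NP-hard for circulants, and Godsil and
Rooney~\cite{GR} proved this for Cayley graphs of powers of a fixed finite group. We know of no published
hardness result for either parameter on strongly regular graphs.

\section{Some Simple Cases}\label{sec:simple}

Let $X$ be strongly regular with adjacency matrix $A$. On the orthogonal complement of the all-ones vector
$\one$, the matrix $A$ has two eigenvalues $\theta\geq0$ and $\tau\leq-1$, and
\begin{equation}\label{eq:prod}
  \theta\,|\tau| = k-\mu \leq k.
\end{equation}
We refer to~\cite{BVM} for this and other standard facts. We write $J$ for an all-ones matrix and $X[U]$ for
the subgraph induced by $U$.

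Let $z$ be the characteristic vector of a set $U$ of $s\geq1$ vertices. Splitting $z$ into $\frac{s}{v}\one$
and a vector orthogonal to $\one$, we get $z^TAz\leq ks^2/v+\theta(s-s^2/v)$. This gives the following
well-known bound.

\begin{lemma}\label{lem:avg}
  The average valency of $X[U]$ is at most
  \[ \frac{ks}{v}+\theta\left(1-\frac{s}{v}\right). \]
  If equality holds then $Az=\theta z+(k-\theta)\frac{s}{v}\one$.\qed
\end{lemma}

Applied to a clique, it yields the Delsarte--Hoffman bound
\begin{equation}\label{eq:del}
  \omega(X)\leq\frac{v(\theta+1)}{v-k+\theta}=1+\frac{k}{|\tau|}.
\end{equation}

Two easy approximations follow. First, every maximal clique has at least $v/(v-k)$ vertices, and so is within a
factor $\theta+1$ of the maximum. Second, suppose that $k\leq(1-c)v$ and $\theta\leq|\tau|$. The trace of $A^2$
gives $vk\leq k^2+v\tau^2$, so $\tau^2\geq ck$ and $\omega(X)\leq1+\sqrt{k/c}$. In this case a single vertex is
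within a factor $O(\sqrt{k})$ of the maximum. Our hard instances will be of this kind.

These remarks do not give a factor of $O(\sqrt v)$ in general. For instance, for each odd prime power $q$
Taylor's unitary two-graph yields a strongly regular graph with
\[ v=q^3,\quad k=\tfrac12(q+1)(q^2-1),\quad \theta=\tfrac12(q^2-1),\quad \tau=-\tfrac12(q+1), \]
and here both $\theta+1$ and the bound~\eqref{eq:del} have order $v^{2/3}$. We deal with such graphs in
Section~\ref{sec:find}.

\section{A Construction}\label{sec:construct}

Let $q$ be a power of two and let $d\geq2$. Let $F$ be the field of order $q^d$, and let $\Tr:F\to\FF_q$ be the
trace. We will use the fact that $\Tr(xy)$ is a nondegenerate bilinear form on $F$, viewed as a vector space of
dimension $d$ over $\FF_q$. Put
\[ n=n(q,d)=\frac{q^d-1}{q-1}+1, \]
and let $p_1,\ldots,p_{n-1}$ be representatives for the cosets of $\FF_q^*$ in $F^*$. For distinct $i$ and $j$
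in $\{1,\ldots,n-1\}$ define
\[ a_{ij}=p_ip_j,\qquad a_{0i}=a_{i0}=p_i^2. \]

If $i\neq0$, then the elements $a_{ij}$ with $0\leq j<n$ and $j\neq i$ are $p_ip_1,\ldots,p_ip_{n-1}$. The
group $F^*/\FF_q^*$ has odd order, so squaring permutes it. Hence for every $i$, including $i=0$, the elements
$a_{ij}$ with $j\neq i$ represent each one-dimensional $\FF_q$-subspace of $F$ exactly once.

Now let $G$ be any graph on $\{0,\ldots,n-1\}$. Define $b_{ij}\in\FF_q$ by
\[ b_{ij}=\begin{cases}
    0, & \text{if $i$ and $j$ are equal or adjacent in $G$;}\\
    1, & \text{otherwise.}
  \end{cases} \]
The graph $X(G)$ has vertex set $V(G)\times F$, with $(i,x)$ adjacent to $(j,y)$ when
\begin{equation}\label{eq:adj}
  i\neq j \quad\text{and}\quad \Tr\bigl(a_{ij}(x+y)\bigr)=b_{ij}.
\end{equation}
We call the independent sets $\{i\}\times F$ the \emph{fibres}. The next lemma is a case of the construction
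in~\cite{Wal,FDF}; we include the count.

\begin{lemma}\label{lem:srg}
  The graph $X(G)$ is strongly regular, with
  \[ v=q^dn,\qquad k=q^{d-1}(n-1),\qquad \lambda=\mu=q^{d-2}(n-2). \]
\end{lemma}

\proof
For $h\neq i$, the neighbours of $(i,x)$ in fibre $h$ form a coset of the hyperplane
\[ a_{hi}^\perp=\{u\in F:\Tr(a_{hi}u)=0\}. \]
This gives the value of $k$.

Consider $(i,x)$ and $(j,y)$ with $i\neq j$. They have no common neighbour in fibre $i$ or fibre $j$. For each
of the other $n-2$ fibres $h$, the hyperplanes $a_{hi}^\perp$ and $a_{hj}^\perp$ are distinct, so there are
$q^{d-2}$ common neighbours in fibre $h$.

Now consider $(i,x)$ and $(i,y)$ with $x\neq y$. Their neighbourhoods in a fibre $h\neq i$ are equal if
$\Tr(a_{hi}(x+y))=0$, and disjoint otherwise. The first case occurs once for each one-dimensional subspace of
$(x+y)^\perp$, that is,
\[ \frac{q^{d-1}-1}{q-1}=\frac{n-2}{q} \]
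times. Each occurrence contributes $q^{d-1}$ common neighbours.\qed

Since $0<\mu<k$, the graph is primitive. Note also that $k<v/q$ and $v\leq qn^2$. The eigenvalues $\theta$ and
$\tau$ are $\pm q^{d-1}$, so the bound~\eqref{eq:del} is $n$, whatever $G$ may be.

If $x=y$ then~\eqref{eq:adj} says just that $i$ and $j$ are adjacent in $G$. So we have the following.

\begin{lemma}\label{lem:copies}
  The sets $V(G)\times\{x\}$, for $x\in F$, partition the vertices of $X(G)$ into $q^d$ induced copies
  of~$G$.\qed
\end{lemma}

\section{Bounding Cliques}

A clique of $X(G)$ meets each fibre at most once. We call the set of indices of the fibres that it meets its
\emph{projection}. The projection need not be a clique of $G$, but it is not far from being one. This is where
we use the particular choice of $a_{ij}$, and the fact that $b_{ij}$ takes only two of the $q$ available
values.

\begin{lemma}\label{lem:rank}
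  The projection of a clique of $X(G)$ is the union of at most $4^d+1$ cliques of $G$.
\end{lemma}

\proof
Let $U$ be the projection with $0$ removed, if it is present. For $i\in U$ let $(i,x_i)$ be the vertex of the
clique in fibre $i$. Let $R$ be the matrix $(b_{ij})_{i,j\in U}$ over $\FF_q$. By~\eqref{eq:adj},
\[ b_{ij}=\Tr\bigl((p_ix_i)\,p_j\bigr)+\Tr\bigl(p_i\,(p_jx_j)\bigr) \]
for distinct $i$ and $j$ in $U$. This also holds when $i=j$, since in characteristic two both sides are then
zero. Each term on the right is a matrix of values of a bilinear form on a space of dimension $d$, and so has
rank at most $d$. Thus $R$ has rank at most $2d$.

Choose at most $2d$ columns that span the column space of $R$. A row of $R$ is determined by its entries in
these columns, and each entry is $0$ or $1$. Hence $R$ has at most $4^d$ distinct rows. If rows $i$ and $j$ are
equal then $b_{ji}=b_{ii}=0$, so each class of equal rows is a clique of $G$. One more clique covers the
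vertex~$0$.\qed

Together with Lemma~\ref{lem:copies}, this gives bounds in both directions.

\begin{corollary}\label{cor:omega}
  For every graph $G$ on $n(q,d)$ vertices,
  \[ \omega(G)\leq\omega(X(G))\leq(4^d+1)\,\omega(G).\qed \]
\end{corollary}

When $q=2$ the upper bound says nothing. But the factor $4^d+1$ does not depend on $q$, and for large $q$ it is
at most a small power of $v$.

\section{Colouring the Complement}

A colouring of $\comp{X(G)}$ is a partition of $X(G)$ into cliques. We get one by partitioning a single copy of
$G$ into cliques and translating them by the elements of $F$. (Godsil and Newman~\cite[Section~5]{GN} colour
normal Cayley graphs by translates in a similar way.) Lemma~\ref{lem:rank} shows that we cannot do much better.
The last step of the proof is the usual greedy covering argument~\cite{Lov}.

\begin{lemma}\label{lem:chi}
  For every graph $G$ on $n=n(q,d)$ vertices,
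  \[ \frac{\chi(\comp{G})}{(4^d+1)(1+\ln n)}\leq\frac{\chi(\comp{X(G)})}{q^d}\leq\chi(\comp{G}). \]
\end{lemma}

\proof
The upper bound follows from Lemma~\ref{lem:copies}.

Suppose that $X(G)$ is partitioned into $t$ cliques. Each vertex of $G$ lies in exactly $q^d$ of their
projections. By Lemma~\ref{lem:rank} we obtain a list of at most $(4^d+1)t$ cliques of $G$, possibly with
repetitions, that covers every vertex at least $q^d$ times. Put $r=(4^d+1)t/q^d$, and note that $r\geq1$. By
averaging, for every $W\subseteq V(G)$ some clique on the list contains at least $|W|/r$ vertices of $W$.

We repeatedly choose such a clique, taking $W$ to be the set of vertices not yet covered. After $j$ steps at
most $ne^{-j/r}$ vertices remain. Hence
\[ \chi(\comp{G})\leq r\ln n+1\leq r(1+\ln n).\qed \]

\section{Finding Large Cliques}\label{sec:find}

We turn to algorithms, beginning with one that uses only the least eigenvalue. The convex program below is
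modelled on those used by Charikar, Steinhardt and Valiant~\cite{CSV,SCV} to locate a cluster of small
covariance among arbitrary points. Bafna, Hsieh and Kothari~\cite{BHK} also use a one-sided eigenvalue
condition to find independent sets, in graphs where the largest one contains nearly half of the vertices.

We need the algorithmic form of the theorem of Motzkin and Straus~\cite{MS}.

\begin{lemma}\label{lem:ms}
  Let $H$ be a graph with adjacency matrix $A$, and let $B=J-A$. Given a rational probability vector $p$ on
  $V(H)$, we can find in polynomial time a clique of size at least $1/(p^TBp)$.
\end{lemma}

\proof
Suppose that $x$ and $y$ are distinct nonadjacent vertices in the support of $p$. The standard basis vectors
$e_x$ and $e_y$ satisfy $(e_x-e_y)^TB(e_x-e_y)=0$, so $p^TBp$ is an affine function in the direction $e_x-e_y$.
We can therefore move all the weight from one of these vertices to the other without increasing $p^TBp$. We
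repeat this until the support is a clique $C$. Then $p^TBp=\sum_x p_x^2\geq1/|C|$.\qed

\begin{lemma}\label{lem:sdp}
  Let $H$ be a graph on $s$ vertices, and let $m$ be a positive integer such that the least eigenvalue of $H$
  is at least $-m$. Then we can find in polynomial time a clique of $H$ of size at least
  \[ \frac{\omega(H)^2}{ms}. \]
\end{lemma}

\proof
By trying all values we may assume that $w=\omega(H)$ is known. We may also assume that $w<s$. Let $A$ be the
adjacency matrix of $H$, and put
\[ M=A+mI,\qquad B=J-A=J+mI-M. \]
Then $M$ is positive semidefinite.

For a symmetric matrix $Y$ indexed by $V(H)$, write
\[ \pi=Y\one,\qquad D=\diag(\pi),\qquad L=D-Y, \]
and let $\beta(Y)$ be the largest eigenvalue of $M^{1/2}LM^{1/2}$. Since $L$ is linear in $Y$, the function
\[ f(Y)=\tr(BY)+\frac{s}{w}\,\beta(Y) \]
is convex. Let $\cK$ be the convex set of positive semidefinite matrices $Y$ whose entries are nonnegative and
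sum to $1$, and which satisfy $wY_{xx}\leq\pi_x$ for every vertex $x$.

We first show that $f$ is small somewhere on $\cK$. Let $z$ be the characteristic vector of a clique of size
$w$, and take $Y=zz^T/w^2$. Then $Y\in\cK$ and $\tr(BY)=1/w$. Also $L=P/w$, where $P$ is the orthogonal
projection onto the vectors that are supported on the clique and sum to zero. The principal submatrix of $M$ on
the clique is $J+(m-1)I$, so $PMP=(m-1)P$. The matrices $M^{1/2}PM^{1/2}$ and $PMP$ have the same eigenvalues,
and therefore $\beta(Y)\leq(m-1)/w$. Thus
\[ f(Y)\leq\frac{w+(m-1)s}{w^2}\leq\frac{ms-1}{w^2}. \]

We can minimize $f$ over $\cK$ to within $1/w^2$ in polynomial time by the ellipsoid
method~\cite[Section~4.3]{GLS}. Indeed, membership of a rational matrix in $\cK$ can be tested exactly. The
function $f$ can be evaluated to any precision, and its Lipschitz constant is polynomial in $m$ and $s$. Within
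the hyperplane $\tr(JY)=1$, the set $\cK$ is bounded and contains a ball of radius $s^{-O(1)}$ about a multiple
of $J+s^{-2}I$, because $w<s$. A nearly feasible point can be made feasible by moving it slightly towards the
centre of this ball. So we obtain a rational $Y\in\cK$ with
\begin{equation}\label{eq:small}
  f(Y)\leq\frac{ms}{w^2}.
\end{equation}

It remains to extract a clique from this $Y$. If $\pi_x=0$ then row $x$ of $Y$ is zero, so we take inverses of
$D$ on the support of $\pi$ only. Both $Y$ and $L$ are positive semidefinite, the latter because it is the
Laplacian of a graph with nonnegative weights. Hence the eigenvalues $\sigma_i$ of $D^{-1/2}YD^{-1/2}$ lie in
$[0,1]$, and
\[ \sum_i\sigma_i=\sum_{x:\pi_x>0}\frac{Y_{xx}}{\pi_x}\leq\frac{s}{w}. \]
Let the $\phi_i$ be corresponding orthonormal eigenvectors, and put $g_i=D^{1/2}\phi_i$ and $Z=YD^{-1}Y$. Then
\[ Y=\sum_i\sigma_ig_ig_i^T,\qquad Z=\sum_i\sigma_i^2g_ig_i^T,\qquad L=\sum_i(1-\sigma_i)g_ig_i^T. \]
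Every term in the last sum is positive semidefinite, so
\[ (1-\sigma_i)\,g_i^TMg_i\leq\beta(Y) \]
for each $i$. It follows that
\[ \tr\bigl(M(Y-Z)\bigr)=\sum_i\sigma_i(1-\sigma_i)\,g_i^TMg_i\leq\frac{s}{w}\,\beta(Y). \]
We also have $\tr Z\leq\tr Y$, and $\tr(JZ)=\pi^TD^{-1}\pi=1=\tr(JY)$. Since $B=J+mI-M$, these three facts give
\[ \tr(BZ)\leq\tr(BY)+\frac{s}{w}\,\beta(Y)=f(Y). \]

Finally, for $\pi_x>0$ let $u_x$ be column $x$ of $Y$ divided by $\pi_x$. This is a probability vector, and
$Z=\sum_x\pi_xu_xu_x^T$. So $\tr(BZ)$ is a weighted average of the numbers $u_x^TBu_x$. By~\eqref{eq:small} one
of them is at most $ms/w^2$, and we apply Lemma~\ref{lem:ms}.\qed

If we apply this to the whole of a strongly regular graph then $s=v$, which is too large. The standard
procedure of branching on a vertex of low valency will bring $s$ down to $O(\theta)$. The two eigenvalues then
enter only through their product, which is at most $k$ in absolute value.

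\begin{lemma}\label{lem:branch}
  Fix $c$ with $0<c<1$. Let $X$ be strongly regular with $k\leq(1-c)v$, and let $W\subseteq V(X)$. In time
  $v^{O(\log v)}$ we can find a clique in $W$ of size at least $\omega(X[W])/\rho$, where $\rho=2\sqrt{k/c}$.
\end{lemma}

\proof
We build a binary tree whose nodes are pairs $(T,U)$, where $T$ is a clique and every vertex of $U$ is adjacent
to every vertex of $T$. The root is $(\emptyset,W)$. If some $x\in U$ has fewer than $(1-c/2)|U|$ neighbours in
$U$, we choose one such $x$ and give $(T,U)$ the children
\[ \bigl(T\cup\{x\},\,U\cap N(x)\bigr),\qquad \bigl(T,\,U\setminus\{x\}\bigr), \]
where $N(x)$ is the neighbourhood of $x$. Otherwise $(T,U)$ is a leaf.

A path from the root has length at most $v$. Passing to a first child multiplies $|U|$ by at most $1-c/2$, so
this happens at most $\ell=1+(2/c)\ln v$ times on any path. A leaf is determined by the positions of these
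steps. Hence there are at most $(v+1)^\ell$ leaves.

Let $(T,U)$ be a leaf with $s=|U|\geq1$. By Lemma~\ref{lem:avg},
\[ (1-c/2)s\leq(1-c)s+\theta, \]
and so $s\leq2\theta/c$. Put $m=\lceil|\tau|\rceil\leq2|\tau|$. Then~\eqref{eq:prod} gives
$ms\leq4k/c=\rho^2$. The least eigenvalue of $X[U]$ is at least $-m$, by interlacing. Writing
$w=\omega(X[U])$, we obtain from Lemma~\ref{lem:sdp} a clique in $U$ of size at least
\[ \max\{1,\,w^2/\rho^2\}\geq w/\rho. \]
We add $T$ to this clique. At a leaf with $U=\emptyset$ we take $T$ itself. We return the largest clique found
at any leaf.

Let $C$ be a maximum clique of $X[W]$. Starting at the root, pass to the first child when $x\in C$ and to the
second when $x\notin C$. This preserves the condition $T\subseteq C\subseteq T\cup U$. Since $\rho\geq1$, the
clique found at the resulting leaf has size at least
\[ |T|+\frac{|C|-|T|}{\rho}\geq\frac{|C|}{\rho}.\qed \]

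If $\chi(\comp{X})=t$, then every set $W$ contains a clique of size at least $|W|/t$, and we can find one of
size at least $|W|/(\rho t)$. Removing cliques one at a time, as in the proof of Lemma~\ref{lem:chi}, we obtain
a colouring.

\begin{corollary}\label{cor:colour}
  With $X$ and $\rho$ as in Lemma~\ref{lem:branch}, we can colour $\comp{X}$ with at most
  $\rho(1+\ln v)\,\chi(\comp{X})$ colours in time $v^{O(\log v)}$.\qed
\end{corollary}

\section{Main Result}

All that is left is to choose $q$, and to adjust the number of vertices of the input graph so that the
construction applies.

\begin{theorem}\label{thm:main}
  Fix $\epsilon$ and $c$ with $0<\epsilon<1/2$ and $0<c<1$.
  \begin{enumerate}
  \item[(a)] For primitive strongly regular graphs $X$ with $k<v/2$, it is NP-hard to approximate $\omega(X)$
    within a factor of $v^{1/2-\epsilon}$. The same is true of $\chi(\comp{X})$.
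  \item[(b)] For strongly regular graphs $X$ with $k\leq(1-c)v$, we can approximate $\omega(X)$ within a factor
    $O(\sqrt{k})$, and $\chi(\comp{X})$ within a factor $O(\sqrt{k}\log v)$, in time $v^{O(\log v)}$.
  \end{enumerate}
  In particular, neither statement in (a) holds with $v^{1/2+\epsilon}$ in place of $v^{1/2-\epsilon}$, unless
  every problem in NP can be solved in quasi-polynomial time.
\end{theorem}

\proof
Part (b) is Lemma~\ref{lem:branch} and Corollary~\ref{cor:colour}. The last assertion follows from (b) with
$c=1/2$.

For (a), fix an integer $h>4/\epsilon$ and let $q=2^h$. Let $G_0$ be an arbitrary graph on $n_0$ vertices,
where $n_0$ is large in terms of $\epsilon$. Let $d$ be least such that $n=n(q,d)\geq n_0$. Then $d\geq3$, and
$n(q,d)\leq q\,n(q,d-1)$ shows that $n\leq qn_0$.

Choose a map from $\{0,\ldots,n-1\}$ onto $V(G_0)$ that takes each value at most $q$ times. Let $G$ be the
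graph in which two distinct indices are adjacent when their images are equal or adjacent. Then
\[ \omega(G_0)\leq\omega(G)\leq q\,\omega(G_0),\qquad \chi(\comp{G})=\chi(\comp{G_0}). \]

Let $X=X(G)$. By Lemma~\ref{lem:srg} and the remarks after it, $X$ is a primitive strongly regular graph with
$k<v/2$ and
\[ n_0\leq v\leq q^3n_0^2. \]
The field $F$ has fewer than $v$ elements, so both $F$ and $X$ can be constructed deterministically in time
polynomial in $n_0$.

Put $\Lambda=(4^d+1)(q+\ln n)$. By Corollary~\ref{cor:omega} and Lemma~\ref{lem:chi},
\[ \omega(G_0)\leq\omega(X)\leq\Lambda\,\omega(G_0),\qquad
   \frac{\chi(\comp{G_0})}{\Lambda}\leq\frac{\chi(\comp{X})}{q^d}\leq\chi(\comp{G_0}). \]
We have $4^d=(q^d)^{2/h}\leq v^{2/h}$ and $2/h<\epsilon/2$, so $\Lambda\leq v^{\epsilon/2}$ when $n_0$ is
large. After rescaling, an approximation to $\omega(X)$ or $\chi(\comp{X})$ within a factor $v^{1/2-\epsilon}$
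therefore gives an approximation to $\omega(G_0)$ or $\chi(\comp{G_0})$, respectively, within a factor
\[ \Lambda\,v^{1/2-\epsilon}\leq v^{(1-\epsilon)/2}\leq q^{3/2}n_0^{1-\epsilon}\leq n_0^{1-\epsilon/2}. \]
Now (a) follows from Theorem~\ref{thm:zuc}.\qed

\section{Further Remarks}

We fixed $q$ and let $d$ grow. We could instead take $d=2$ and let $q$ grow. Then $n=q+2$, and $X(G)$ has
parameters
\[ \bigl(q^2(q+2),\;q(q+1),\;q,\;q\bigr), \]
those of the point graph of a generalized quadrangle of order $(q+1,q-1)$. Given $G_0$ on $n_0\geq2$ vertices we
can choose $q$ with $n_0\leq q+2\leq2n_0$, and form $G$ by using each vertex of $G_0$ at most twice.
Corollary~\ref{cor:omega} then gives the following.

\begin{corollary}
  Given a graph $G_0$ on $n_0\geq2$ vertices, we can construct in polynomial time a primitive strongly regular
  graph $X$ on $O(n_0^3)$ vertices that contains $G_0$ as an induced subgraph and satisfies
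  \[ \omega(G_0)\leq\omega(X)\leq34\,\omega(G_0).\qed \]
\end{corollary}

Lin~\cite{Lin} proved that for every constant $\gamma\geq1$ it is W[1]-hard, with parameter $t$, to distinguish
graphs with $\omega\geq t$ from graphs with $\omega<t/\gamma$. Taking $\gamma=34$, we see that it is W[1]-hard
to decide whether a strongly regular graph has a clique of size $t$.

When $k\leq(1-c)v$, the cliques that meet the bound~\eqref{eq:del} are comparatively easy to find. Let $C$ be
such a clique. By the equality condition in Lemma~\ref{lem:avg}, each vertex outside $C$ has at most $(1-c)|C|$
neighbours in $C$. If we choose $\lfloor c^{-1}\ln v\rfloor+1$ vertices of $C$ independently at random, the
expected number of their common neighbours outside $C$ is less than one. So $C$ consists of $O(\log v)$ of its
vertices together with their common neighbours, and all such cliques can be listed in time $v^{O(\log v)}$.

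We leave two questions open. The first is whether the running time in Theorem~\ref{thm:main}(b) can be made
polynomial. The second is whether the condition $k\leq(1-c)v$ can be removed from it. By
Section~\ref{sec:simple}, the only graphs for which we lack a factor of $O(\sqrt v)$ for the clique number are
those with density tending to $1$ and $\theta/\sqrt{v}$ unbounded.

\end{document}
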